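\documentclass[aps,prl,reprint,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The optimal Maxwell's demon with a noisy detector}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A demon can compensate for measurement errors by reading its detector again, but every reading has to be erased. We find the best compromise for the single-electron-box Szilard engine. The entropy production rate at given power $P$ is minimized over all strategies in which both the gate voltage and the times of the readings depend on earlier results. At every attainable positive power, we prove that the minimum is reached by alternating a sequential test with an explicit voltage ramp. For any error $0<\epsilon<1/2$ the power can approach the error-free limit $P_0=0.278\ldots$, and the minimal entropy production rate diverges as $S_\epsilon P_0/[2(1-2\epsilon)^2(P_0-P)]$, where $S_\epsilon$ is the entropy of the error. Every strategy with equally spaced readings is worse by a factor that diverges in this limit. The solution extends to symmetric noisy detectors with any finite number of outputs.
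\end{abstract}

\maketitle

Maxwell's demon turns knowledge of a thermal fluctuation into work. In Szilard's version, one bit about the position of a molecule yields the work $T\ln2$ from a single reservoir~\cite{szilard}. The second law survives because the demon is left with a record, and resetting the memory returns at least as much heat as was extracted~\cite{landauer,bennett,sagawa}. (We set $k_{\text B}=1$ and measure energy in units of $T$.)

Such engines have been built from colloidal particles~\cite{toyabe} and from single electrons~\cite{koski}. Recent experiments use protocols optimized for finite time~\cite{aggarwal} and Bayesian processing of noisy readings~\cite{saha}. It is therefore natural to ask how well a given noisy detector can be used, if the demon is free to decide when to read it and what to do with the results.

S{\o}rdal, Galperin and Bergli~\cite{sordal} pointed out that a measurement which is wrong with probability $\epsilon$ produces the entropy $S_\epsilon=h(\epsilon)$. Here $h(p)=-p\ln p-\bar p\ln\bar p$, and a bar denotes the complement, $\bar p=1-p$. We need this balance for a sequence of correlated readings.

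Let the system have two states $x=0,1$, and let a reading return $y$ with probability $w(y|x)$. Readings are instantaneous, do not disturb $x$, and have independent noise. We assume that $y$ takes finitely many values, that $w(y|1)=w(-y|0)>0$, and that $w(y|1)\ne w(y|0)$ for some $y$. The main example is the binary detector, with $y=\pm1$ and error $0<\epsilon<1/2$.

All that the record says about the present state is contained in the conditional probability $p$ of $x=1$~\cite{astrom}. A reading gives $y$ with probability $\pi_y$ and changes $p$ to $p_y$, where
\begin{equation}\label{bayes}
\pi_y=\bar p\,w(y|0)+p\,w(y|1),\qquad p_y=p\,w(y|1)/\pi_y .
\end{equation}
We write $\mathcal MF(p)=\sum_y\pi_yF(p_y)$ for the average after a reading. The information gained is $I(p)=h(p)-\mathcal Mh(p)$.

For the binary detector a reading adds $S_\epsilon+I(p)$ to the entropy of the record. This is its Landauer cost if the record is compressed before erasure~\cite{zurek,cao}. If every reading is erased as a full bit, the cost is $\ln2$. We cover both cases, and any fixed overhead, by charging each reading
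\begin{equation}\label{cost}
c(p)=a+bI(p),\qquad a>0,\quad b\ge0 .
\end{equation}
Let $R$ be the mean cost per unit time and $P$ the power, that is, the mean heat taken from the reservoir per unit time. The entropy production rate is $\dot S=R-P$.

The engine is the single-electron box of Refs.~\cite{bergli,sordal}. The two states are the two islands on which an extra electron can sit, and a gate controls their energy difference $V$. The sum of the two tunneling rates is constant and sets the unit of time. Between readings
\begin{equation}\label{master}
\dot p=f-p,\qquad f=(e^V+1)^{-1},
\end{equation}
and heat is absorbed at the mean rate $(f-p)V$.

This engine was optimized for perfect readings in Ref.~\cite{bergli}. Reference~\cite{sordal} treated errors for a fixed cycle, in which one reading is followed by one protocol of fixed duration. The optimum, found numerically, exists only below
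\begin{equation}\label{oldmax}
P^{\max}(\epsilon)=\max_V\,(f-\epsilon)V .
\end{equation}
For $\epsilon=0$ this equals $P_0=W(e^{-1})=0.278\ldots$, where $W$ is the Lambert function. It falls to about $0.17$ at $\epsilon=0.1$ and to zero at $\epsilon=1/2$.

Memory is known to help. Bauer, Barato and Seifert~\cite{bauer} studied a two-state machine, with different rates, whose protocol depends on all earlier readings. They kept the readings equally spaced and maximized the work of each period separately. Dinis and Parrondo~\cite{dinis} showed that repeated readings can make up for poor precision. Panizon~\cite{panizon} optimized driving and costly measurements together for a harmonic trap (see also~\cite{mottes}). There the Gaussian statistics make the best schedule independent of the results, which is not so for two states. Costly observation of an undriven Markov chain has also been studied in decision theory~\cite{krishnamurthy,barilla}. To our knowledge the joint optimization of a noisy two-state engine has not been solved.

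We allow every strategy in which $V(t)$ and the times of the readings depend on the earlier record. The optimum turns out to be the following \emph{threshold cycle}, with two parameters $g>0$ and $0<p_c\le1/2$.
\begin{enumerate}
\item As long as $p_c\le p\le\bar p_c$, read the detector again without waiting. We call this a burst.
\item When $p$ has left this interval, label the islands so that $p<p_c$. Switch to the potential $V_g(p)$ at which $f$ equals
\begin{equation}\label{fg}
f_g(p)=\frac{2p+g+\sqrt{g^2+4gp\bar p}}{2(1+g)} .
\end{equation}
\item Keep $V=V_g(p)$ while $p$ grows. When $p$ reaches $p_c$, return to step 1.
\end{enumerate}
Both ingredients are known. The burst is Wald's sequential probability ratio test~\cite{wald}. The ramp obeys $(f-p)^2=gf\bar f$, the first integral of optimal driving without feedback found by Esposito \emph{et al.}~\cite{esposito}. What we prove is that no strategy does better than their combination.

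Along the ramp, the elapsed time and the absorbed heat are the increments of
\begin{align}
t_g(p)&=\frac{2}{\sqrt g}\arcsin\sqrt{f_g}-\frac12\ln(f_g\bar f_g),\nonumber\\
Q_g(p)&=pV_g-\ln\bar f_g-2\sqrt g\arcsin\sqrt{f_g}. \label{prim}
\end{align}
Let $q$ be the value of $\min(p,\bar p)$ at the end of a burst that starts at $p_c$. The mean duration, heat and cost of one cycle are
\begin{align}
\tau&=t_g(p_c)-\langle t_g(q)\rangle,\qquad Q=Q_g(p_c)-\langle Q_g(q)\rangle,\nonumber\\
\Sigma&=\frac a\kappa\,[\langle\chi(q)\rangle-\chi(p_c)]+b\,[h(p_c)-\langle h(q)\rangle], \label{cycle}
\end{align}
where $\chi(p)=(1-2p)\ln(\bar p/p)$ and $\kappa$ is the relative entropy between $w(\cdot|1)$ and $w(\cdot|0)$. The cycle has $P=Q/\tau$ and $R=\Sigma/\tau$.

Our main result, proved in the Supplement, is the following. \emph{For $0<g<P_0$ the maximum
\begin{equation}\label{lambda}
\lambda(g)=\max_{0<p_c\le1/2}\frac{Q-g\tau}{\Sigma}
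\end{equation}
exists and is positive, and every strategy satisfies
\begin{equation}\label{bound}
P\le g+\lambda(g)R .
\end{equation}
For each $0<P<P_0$ the least entropy production rate of all strategies is attained by a threshold cycle, and equals
\begin{equation}\label{main}
\dot S_{\min}(P)=\max_{0<g<P_0}\frac{P-g}{\lambda(g)}-P .
\end{equation}
No strategy with finite $\dot S$ has $P\ge P_0$.}

A single threshold cannot be taken for granted, since in other two-state inspection problems the set on which one waits can be disconnected for reasons unrelated to symmetry~\cite{ross}. The proof uses two properties of a reading: $\mathcal M$ commutes with $(p\bar p)^2\partial_p^2$, and it obeys detailed balance with respect to the measure $dp/(p\bar p)^2$.

For the binary detector every term in Eq.~\eqref{cycle} is elementary. Put $\rho=\epsilon/\bar\epsilon$, and let $n$ be the smallest integer with $\rho^n<(p_c/\bar p_c)^2$. The demon counts the readings that contradict its current guess minus those that confirm it. It keeps the guess if the count reaches $-1$ and reverses it if the count reaches $n$. The corresponding values of $q$ are
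\begin{equation}\label{qpm}
q_-=\frac{\rho p_c}{\rho p_c+\bar p_c},\qquad q_+=\frac{\rho^n\bar p_c}{\rho^n\bar p_c+p_c},
\end{equation}
and the second occurs with probability $(p_c-q_-)/(1-q_+-q_-)$. Also $\kappa=\chi(\epsilon)$. The optimal controller thus needs only a finite counter and one ramp with two entry points. At low power $n=1$. Along the optimal family $n$ takes every positive integer value, and $n\sim2\ln(P_0-P)/\ln\rho$ as $P\to P_0$.

The limit \eqref{oldmax} therefore belongs to the fixed cycle. Errors do not lower the supremum of the power, but they set the price of approaching it. For the binary detector
\begin{equation}\label{high}
\dot S_{\min}\sim\frac{aP_0}{2(1-2\epsilon)^2}\,\frac1{P_0-P},\qquad P\to P_0 ,
\end{equation}
with $a=S_\epsilon$ for a compressed record and $a=\ln2$ for bitwise erasure. The constant for a general detector is given in Eq.~\eqref{highgen}.

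Memory alone is not enough to achieve this. If single readings are taken at equal intervals, as in Refs.~\cite{sordal,bauer}, then for any period and any feedback based on the whole record,
\begin{equation}\label{clock}
\dot S\ge\frac{A}{P_0-P}\ln\frac1{P_0-P}
\end{equation}
for $P$ close to $P_0$. The constant $A>0$ depends only on $a$ and the detector. Choosing the times adaptively thus reduces the entropy production by an unbounded factor.

At low power $\dot S_{\min}=c_1P+c_2P^2+O(P^3)$. For the binary detector, with either kind of erasure,
\begin{equation}\label{low}
c_1=\frac{S_\epsilon}{\ln2-S_\epsilon},\qquad
c_2=\frac{\ln2\,\arcsin^2(1-2\epsilon)}{(\ln2-S_\epsilon)^3}.
\end{equation}
Reference~\cite{sordal} obtained this $c_1$ for the fixed cycle and determined the quadratic coefficient numerically. Equation~\eqref{low} gives both in closed form and shows that no strategy can improve on them.

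In summary, we have found the exact relation between power and least entropy production for a Szilard engine with a noisy detector. The best demon drives the box along one ramp until its uncertainty reaches a threshold, and then measures until the uncertainty is below the threshold again. We assumed a symmetric detector, a constant total tunneling rate and the cost \eqref{cost}. Attaining Eq.~\eqref{main} requires readings of negligible duration. If the detector has a dead time, Eq.~\eqref{main} remains a lower bound.

\newpage

\section{SUPPLEMENT}

\section{I. Details of the model and proof of optimality}

\subsection{Strategies}

Initially $p=1/2$. At $t=0$ and after each reading, a strategy chooses a waiting time in $[0,\infty]$ and a locally bounded protocol $V(t)$ to be used until the next reading. The choice may depend on the record and on independent random numbers. The mean number of readings in any finite time must be finite. The detector is the only source of information, so $p$ evolves by Eqs.~\eqref{bayes} and \eqref{master} and stays in $(0,1)$.

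The mean heat and cost up to time $t$ are
\[
\mathcal Q(t)=\Big\langle\int_0^t(f-p)V\,dt'\Big\rangle,\qquad
\mathcal C(t)=\Big\langle\sum_{\text{readings}}c(p)\Big\rangle,
\]
with $c$ evaluated just before each reading. We put $P=\lim\mathcal Q/t$ and $R=\liminf\mathcal C/t$.

The constant $P_0$ solves $1+P_0+\ln P_0=0$. The function $fV$ has the maximum $P_0$, reached at
\begin{equation}\label{star}
V_*=1+P_0=-\ln P_0,\qquad f_*=P_0/(1+P_0).
\end{equation}
Using the symmetry $(p,V)\to(\bar p,-V)$ for negative $V$, we get
\begin{equation}\label{loss}
\Lambda\equiv P_0-(f-p)V>0\qquad(0<p<1).
\end{equation}
Hence every strategy has $P\le P_0$.

\subsection{The ramp}

For $g>0$ and $0\le p<1$ define
\begin{equation}\label{phi}
\varphi(p)=\min_{p<f<1}\left[\ln\frac f{\bar f}+\frac g{f-p}\right].
\end{equation}
The $f$-derivative of the bracket has the sign of $(f-p)^2-gf\bar f$, so the minimum is at $f=f_g(p)$. Since $V=\ln(\bar f/f)$, any number $\sigma$ with $-\varphi(\bar p)\le\sigma\le\varphi(p)$ satisfies
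\begin{equation}\label{ham}
(f-p)(V+\sigma)\le g\quad\text{for all }V .
\end{equation}
The upper limit on $\sigma$ gives this for $f>p$ and the lower limit for $f<p$. Equality holds for $\sigma=\varphi(p)$ and $V=V_g(p)$.

From Eq.~\eqref{phi},
\[
\varphi(0)=1+g+\ln g,\qquad\varphi(\tfrac12)>0,
\]
and $\varphi'=g/(f_g-p)^2=1/(f_g\bar f_g)$. In particular $\varphi(0)<0$ exactly when $g<P_0$.

On the ramp $p=f-\sqrt{gf\bar f}$. Integrating $dt=dp/(f-p)$ and $dQ=V\,dp$ with $f$ as the variable gives Eq.~\eqref{prim}. The same relation gives $p/f=1-\sqrt g\,e^{V/2}$ and $\bar p/\bar f=1+\sqrt g\,e^{-V/2}$, so that
\begin{equation}\label{mono}
p\bar p\,\varphi'(p)=1-g-2\sqrt g\,\sinh[V_g(p)/2].
\end{equation}
The function $f-\sqrt{gf\bar f}$ is convex and vanishes at $0$ and at $g/(1+g)$, so it increases beyond the second zero. Thus $f_g$ increases and $V_g$ decreases with $p$. The function \eqref{mono} is therefore strictly increasing. It equals $0$ at $p=0$ and $1+g$ at $p=1/2$.

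\subsection{The burst}

A reading adds $L_y=\ln[w(y|1)/w(y|0)]$ to $\ln(p/\bar p)$. Given $x$, the sum $Z_j$ of $j$ such increments is a random walk with bounded steps. Its mean step is $\kappa$ for $x=1$ and $-\kappa$ for $x=0$. A burst from $p_c$ stops at the first $j=N$ with
\begin{equation}\label{stop}
Z_j<0\quad\text{or}\quad Z_j>2\theta,\qquad\theta=\ln(\bar p_c/p_c),
\end{equation}
and $\langle N\rangle$ is finite. We have $\mathcal Mp=p$, $\mathcal Mh=h-I$ and $\mathcal M\chi=\chi+\kappa$. The last identity holds because $\chi$ is the conditional mean of $(2x-1)\ln(p/\bar p)$. Optional stopping now gives $\Sigma$ in Eq.~\eqref{cycle} and the probability stated after Eq.~\eqref{qpm}. Up to reflection, successive cycles of $p$ are independent and identically distributed. The renewal-reward theorem gives $P=Q/\tau$ and $R=\Sigma/\tau$, and the rate of readings is $\nu=\langle N\rangle/\tau$. By Eq.~\eqref{loss}, $P<P_0$.

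The power of a threshold cycle is continuous in $(g,p_c)$. Indeed, if $\theta'\downarrow\theta$, almost every path eventually stops at the same step as for $\theta$, so $Q$ and $\tau$ converge by bounded convergence. If $\theta'\uparrow\theta$, they converge to the values for the rule that also stops at $Z_j=2\theta$. Let $\alpha<1$ be the probability of that extra exit. It is followed by a ramp of zero length, whereas the rule \eqref{stop} continues with a mirror copy of the whole burst. The limits are therefore $(1-\alpha)Q$ and $(1-\alpha)\tau$, which have the same ratio.

We need two further properties of $\mathcal M$. First, Eq.~\eqref{bayes} gives
\begin{equation}\label{jac}
\frac{dp_y}{dp}=\frac{w(y|0)w(y|1)}{\pi_y^2}=\frac{p_y\bar p_y}{p\bar p}.
\end{equation}
Since $\pi_y$ is linear in $p$, it follows that $[\pi_yF(p_y)]''=\pi_yF''(p_y)(dp_y/dp)^2$. Hence
\begin{equation}\label{commute}
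(p\bar p)^2(\mathcal MF)''=\mathcal M\big[(p\bar p)^2F''\big]
\end{equation}
almost everywhere, whenever $F'$ is locally Lipschitz.

Second, the result $-y$ takes $p_y$ back to $p$, and it has probability $w(y|0)w(y|1)/\pi_y$ at $p_y$. By Eq.~\eqref{jac},
\[
\frac{\pi_y(p)}{p\bar p}=\frac{\pi_{-y}(p_y)}{p_y\bar p_y}.
\]
A reading is a translation of $\ln(p/\bar p)$, so this is detailed balance with respect to
\[
d\omega=\frac{d\ln(p/\bar p)}{p\bar p}=\frac{dp}{(p\bar p)^2}.
\]

Write $B=[p_c,\bar p_c]$. Start from $q\in(0,p_c)$, take one reading, and continue as long as $p\in B$. Let $\mathcal K(q,dr)$ be the distribution of the final value $r=\min(p,\bar p)$. Then the measure
\begin{equation}\label{J}
J(dq,dr)=\omega(dq)\,\mathcal K(q,dr)
\end{equation}
on $(0,p_c)^2$ is symmetric in $q$ and $r$. To see this, reverse each path that ends below $p_c$, and reverse and reflect each path that ends above $\bar p_c$. Both operations preserve the weight of the path and exchange $q$ and $r$.

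\subsection{A sufficient condition for optimality}

We use the verification argument of dynamic programming. Let $\lambda>0$, and put $k=a\lambda$, $\beta=b\lambda$ and $\psi=\varphi+\beta h'$. Suppose that $u$ is continuous on $[0,1]$, is continuously differentiable inside, and satisfies $u(p)=u(\bar p)$ and
\begin{align}
u'&\le\psi, &&\text{with equality on }(0,p_c],\label{condA}\\
\mathcal Mu-u&\le k, &&\text{with equality on }B.\label{condB}
\end{align}
Then $U=u-\beta h$ obeys $-\varphi(\bar p)\le U'(p)\le\varphi(p)$. By Eq.~\eqref{ham}, $(f-p)V+dU/dt\le g$ between readings. At a reading the conditional mean change of $U$ is
\[
\mathcal Mu-u+\beta I\le\lambda c(p).
\]
Add these contributions up to time $t$ and average. This is allowed because $U$ is bounded, the mean number of readings is finite, and each reading is decided on before its result is known. For every strategy we get
\begin{equation}\label{finite}
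\mathcal Q(t)+\langle U(p(t))\rangle-U(\tfrac12)\le gt+\lambda\,\mathcal C(t).
\end{equation}
Thus $P\le g+\lambda R$. For the threshold cycle $(g,p_c)$ every step is an equality, so it has $P=g+\lambda R$. It remains to construct $u$.

\subsection{Construction of $u$}

Fix $0<g<P_0$, and for the moment treat $\beta\in[0,1+g)$ as free. Define
\[
s(p)=p\bar p\,\psi'(p)=p\bar p\,\varphi'(p)-\beta,\qquad\mu(p)=p\bar p\,s(p).
\]
By Eq.~\eqref{mono}, $s$ is strictly increasing and has a single zero $z\in[0,1/2)$. Hence $\mu\le0$ on $[0,z]$, and $\mu$ is nonnegative and strictly increasing on $[z,1/2]$. In particular
\begin{equation}\label{order}
\mu(q)\le\mu(r)\quad\text{if }q\le r\text{ and }z\le r\le1/2 .
\end{equation}

Take $p_c\in[z,1/2]$ with $p_c>0$. Starting from $p$, read the detector as long as $p\in B$, so that no reading is made if $p\notin B$. Let $q$ be the final value of $\min(p,\bar p)$ and put
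\[
m(p)=\langle\mu(q)\rangle .
\]
This function is bounded and symmetric under $p\to\bar p$. On $B$ it satisfies $\mathcal Mm=m$. On $(0,p_c)$ it satisfies $m=\mu$ and $\mathcal Mm=\mathcal K\mu$. Moreover
\begin{equation}\label{mle}
m\le\mu\quad\text{on }(0,1).
\end{equation}
For $p_c\le p\le1/2$ this follows from $m(p)\le\mu(p_c)\le\mu(p)$, by Eq.~\eqref{order}. For $p>1/2$ it follows from $m(p)=m(\bar p)\le\mu(\bar p)\le\mu(p)$, since $s$ increases.

Define $u$, up to a constant, by
\begin{equation}\label{udef}
u'(p)=\psi(p)-\int_0^p(\mu-m)\,d\omega .
\end{equation}
Then condition \eqref{condA} holds, and $(p\bar p)^2u''=m$ almost everywhere. As $m$ is symmetric, $u$ is symmetric provided $u'(1/2)=0$, that is,
\begin{equation}\label{G}
G(\beta,p_c)\equiv\int_0^{1/2}(\mu-m)\,d\omega-\varphi(\tfrac12)=0 .
\end{equation}
Assume this. Since $\psi=O(|\ln p|)$ near $0$, $u$ is continuous on $[0,1]$.

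To check condition \eqref{condB}, put $D=\mathcal Mu-u$. By Eq.~\eqref{commute},
\begin{equation}\label{Dpp}
(p\bar p)^2D''=\mathcal Mm-m .
\end{equation}
So $D$ is linear and symmetric on $B$, and therefore equal to a constant there, which we call $k$. In particular $D'(p_c)=0$. We now show that $D\le k$ everywhere if $k\ge0$.

For $z\le p<p_c$, integration of Eq.~\eqref{Dpp} gives
\[
D'(p)=\int_p^{p_c}(\mu-\mathcal K\mu)\,d\omega
=\iint_{q\le p<r}[\mu(r)-\mu(q)]\,dJ .
\]
The pairs with both $q$ and $r$ above $p$ have canceled by the symmetry of $J$. By Eq.~\eqref{order}, $D'(p)\ge0$. Hence $D\le k$ on $[z,p_c]$.

Next let $0<p<z$. Both $D$ and $pD'$ vanish as $p\to0$, because $D(0)=0$ and $D'=O(|\ln p|)$. Therefore
\begin{align}
pD'(p)-D(p)&=\int_0^pq\,[\mathcal K\mu(q)-\mu(q)]\,\omega(dq)\nonumber\\
&=\iint_{q\le p}[q\mu(r)-r\mu(q)]\,dJ\nonumber\\
&\quad+\iint_{q\le p}\mu(q)(r-q)\,dJ. \label{split}
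\end{align}
Readings preserve the mean of $p$, and $\min(p,\bar p)\le p$, so $\int r\,\mathcal K(q,dr)\le q$. Together with $\mu(r)=O(r)$, this shows that the integrals converge absolutely. Since $\mu(q)\le0$, it also shows that the last integral is nonnegative.

In the other integral the integrand is antisymmetric, so only $r>p$ contributes. There it equals $qr[\bar r s(r)-\bar q s(q)]$. This is nonnegative, because $r>q$ and $s(q)\le0$ imply $\bar r s(r)\ge\bar r s(q)\ge\bar q s(q)$. Thus $D/p$ is nondecreasing on $(0,z]$, and
\[
D(p)\le\frac pz\,D(z)\le\frac pz\,k\le k .
\]
By symmetry, condition \eqref{condB} holds on all of $(0,1)$.

\subsection{Choice of the parameters}

We must solve Eq.~\eqref{G} together with $k>0$ and $bk=a\beta$. Then $\lambda=k/a$ has all the required properties.

The function $G$ is jointly continuous in $(g,\beta,p_c)$ for $p_c>0$. Indeed, $m(p)$ is continuous in these parameters unless a sequence of readings can lead from $p$ exactly to an endpoint of $B$. This excludes only countably many $p$, so dominated convergence applies. For the same reason $k=D(1/2)$ is continuous.

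Furthermore, $G$ is strictly decreasing in $p_c$ for $p_c\ge z$. Let $z\le p_1<p_2$ be two thresholds, with functions $m_1$ and $m_2$, and let $q_2$ be the final value for the threshold $p_2$. The Markov property and Eq.~\eqref{mle} give
\[
m_1(p)=\langle m_1(q_2)\rangle\le\langle\mu(q_2)\rangle=m_2(p).
\]
On $(p_1,p_2)$ the inequality is strict, since there $m_1\le\mu(p_1)<\mu=m_2$. Also $G(\beta,1/2)=-\varphi(1/2)<0$.

Consider first $\beta=0$, so that $z=0$. As $p_c\to0$ we have $0\le m\le\mu(p_c)=O(p_c^2)$ on $B$, while $\omega(B)=O(1/p_c)$. Since $\mu\,d\omega=\varphi'\,dp$, we find $G\to-\varphi(0)>0$. Equation~\eqref{G} therefore has a unique root. Here $m>0$, so $u$ is strictly convex and $k>0$ by Jensen's inequality. This settles the case $b=0$.

Now let $b>0$. Choose $p_1>0$ with $G(0,p_1)>0$. For small $\beta>0$ we have $z<p_1$ and $G(\beta,z)>G(\beta,p_1)>0$. As $\beta\to1+g$ we have $z\to1/2$ and $G(\beta,z)\to-\varphi(1/2)<0$. Let $\beta_1>0$ be the first zero of $G(\beta,z(\beta))$.

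For $0\le\beta\le\beta_1$, Eq.~\eqref{G} has a unique root $p_c\ge z$. It stays away from $0$, so by uniqueness it is continuous in $\beta$, and so is $k$. At $\beta_1$ we have $p_c=z$. Then $m\le0$, $u$ is concave and $k\le0$. Thus $bk-a\beta$ is positive at $\beta=0$ and negative at $\beta_1$. It vanishes in between, at a point where $k>0$ and $z<p_c<1/2$.

We have shown that for each $0<g<P_0$ there are $\lambda>0$ and $p_c(g)$ such that $P\le g+\lambda R$ for all strategies, with equality for the cycle $(g,p_c(g))$. Applying this to the cycles with the same $g$ and other thresholds identifies $\lambda$ with the maximum \eqref{lambda}. This proves Eq.~\eqref{bound}.

It remains to show that these cycles reach every power. The function $\lambda(g)$ is also the supremum of $(P-g)/R$ over all threshold cycles. It is therefore convex, and so continuous on $(0,P_0)$. The threshold $p_c(g)$ is the unique zero in $(z,1/2)$ of $G(b\lambda(g),\cdot)$, which is strictly decreasing there and jointly continuous. Hence $p_c(g)$ is continuous, and so is the power $P(g)$ of the optimal cycle.

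On a ramp $(f-p)V=\sqrt g\,V/[2\cosh(V/2)]\le\sqrt g$. Together with $P=g+\lambda R$ this gives
\begin{equation}\label{range}
g<P(g)\le\sqrt g,\qquad P(g)<P_0 .
\end{equation}
So $P(g)$ takes every value in $(0,P_0)$. At a given power, Eq.~\eqref{bound} says that $R\ge(P-g)/\lambda(g)$ for all $g$, and equality is attained when $P(g)=P$. This proves Eq.~\eqref{main}.

\section{II. Additional results}

\subsection{The approach to the maximal power}

Consider the walk $Z_j$ for $x=0$. Let $N_\infty$ be the first $j$ with $Z_j<0$, and put $\xi=\exp Z_{N_\infty}$. The mean of $N_\infty$ is finite because the drift is negative. We show that
\begin{equation}\label{highgen}
\dot S_{\min}\sim\frac{aP_0\,\Omega}{2(P_0-P)},\qquad
\Omega=\frac{\langle N_\infty\rangle\langle1-\xi^2\rangle}{\langle1-\xi\rangle^2}.
\end{equation}

Take any threshold cycles with $g\to P_0$ and $p_c\to0$. For $x=0$, $N$ increases to $N_\infty$. The case $x=1$ has probability $p_c$, and by Wald's identity it contributes at most $p_c(2\theta+\max_yL_y)/\kappa\to0$ to $\langle N\rangle$. Hence $\langle N\rangle\to\langle N_\infty\rangle$ and $\Sigma\to a\langle N_\infty\rangle$. The same estimates show that $\langle N\rangle$ is bounded on $0<p_c\le1/2$.

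The ratio $q/p_c$ lies in $(0,1)$ and tends to $\xi$ in distribution. On the ramp $V\to V_*$ and $\dot p\to f_*$ uniformly. Therefore, per cycle,
\[
\tau\sim\frac{p_c\langle1-\xi\rangle}{f_*},\qquad
\Big\langle\int pV\,dt\Big\rangle\sim\frac{V_*p_c^2\langle1-\xi^2\rangle}{2f_*}.
\]
Now $(P_0-P)R=\Sigma\,\langle\int\Lambda\,dt\rangle/\tau^2$, where $\Lambda=(P_0-fV)+pV\ge pV$. With $f_*V_*=P_0$ we obtain
\begin{equation}\label{liminf}
\liminf\,(P_0-P)R\ge aP_0\Omega/2 .
\end{equation}
For the cycles with $g=P_0$ we have $V=V_*+O(p_c)$, so $P_0-fV=O(p_c^2)$ is negligible and the limit equals $aP_0\Omega/2$. By continuity these cycles reach all powers close to $P_0$. This gives the upper bound in Eq.~\eqref{highgen}.

For the lower bound we check that Eq.~\eqref{liminf} applies to the optimal cycles. If $P(g)\to P_0$, then $g\to P_0$ by Eq.~\eqref{range} and the continuity of $P(g)$. Also $p_c\to0$, since a positive limit point would give a threshold cycle with power $P_0$. This proves Eq.~\eqref{highgen}. By Eqs.~\eqref{bound} and \eqref{main}, a strategy with power $P_0$ has $R\ge\dot S_{\min}(P')$ for all $P'<P_0$, so its $R$ is infinite.

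For the binary detector $\xi=\rho$ and $\langle N_\infty\rangle=1/(1-2\epsilon)$. Thus $\Omega=(1-2\epsilon)^{-2}$, which gives Eq.~\eqref{high}. Since $R=\Sigma/\tau$ is of order $1/p_c$, the optimal threshold is of order $P_0-P$. This gives the growth of $n$ stated in the main text.

\subsection{Equally spaced readings}

Let the readings be separated by $1/\nu$, and let $\Delta=P_0-P$ satisfy $0<\Delta\le P_0/4$. Then $\Delta$ is the average of $\Lambda$ over time and records. At each instant label the islands so that $p\le1/2$. The function $\max_V(f-p)V$ is convex in $p$, and equals $P_0$ at $p=0$ and $0$ at $p=1/2$. Hence
\begin{equation}\label{lossp}
\Lambda\ge2P_0\,p .
\end{equation}

We bound the mean information rate $\dot I$ from both sides. The function $I$ is concave, with $I(0)=0$ and $I'(0)=\kappa$, so $I(p)\le\kappa p$. Since $|\dot p|\le1$, the value of $p$ just before a reading exceeds its average over the preceding period by at most $1/\nu$. With Eq.~\eqref{lossp},
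\begin{equation}\label{Iup}
\dot I\le\frac{\kappa\nu\Delta}{2P_0}+\kappa .
\end{equation}

Because $h$ is bounded, $\dot I$ also equals the average of $\dot h=(f-p)\ln(\bar p/p)$ between readings. We always have $\dot h\ge-p\ln(\bar p/p)\ge-P_0$. By Markov's inequality, $\Lambda\le2\Delta$ with weight at least $1/2$. In that event $p\le\Delta/P_0$ and $(f-p)V\ge P_0/2$. As $p\le1/2$, the latter forces $V>0$ and $v=f-p>0$. Then $V\le\ln(1/v)\le v^{-1/2}$, so $v\ge P_0^2/4$. Altogether
\begin{equation}\label{Idown}
\dot I\ge\frac{P_0^2}8\ln\Big(\frac{P_0}\Delta-1\Big)-P_0 .
\end{equation}
Equations~\eqref{Iup} and \eqref{Idown}, with $\dot S\ge a\nu-P_0$, prove Eq.~\eqref{clock}. A similar logarithm is known in the error of filtering a slow undriven Markov chain from regular samples~\cite{kz}.

\subsection{The entropy production for small $P$}

Let $I_0=I(1/2)$ and
\[
\ell=\sum_y\pi_y\arcsin|1-2p_y|\quad\text{at }p=\tfrac12 .
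\]
This is the mean thermodynamic length~\cite{salamon}, $\int dp/\sqrt{p\bar p}$, from the result of one reading back to $1/2$. We show that the least cost rate is
\begin{equation}\label{lowgen}
R_{\min}=\Big(b+\frac a{I_0}\Big)\Big(P+\frac{\ell^2P^2}{I_0^2}\Big)+O(P^3).
\end{equation}
For the binary detector $I_0=\ln2-S_\epsilon$ and $\ell=\arcsin(1-2\epsilon)$. Both kinds of erasure have $a+bI_0=\ln2$, so Eq.~\eqref{low} follows.

On a ramp,
\begin{equation}\label{diss}
\dot h-(f-p)V=(f-p)\ln\frac{f\bar p}{\bar fp}\ge0 .
\end{equation}
Consider cycles for which $g$ and $\delta=1/2-p_c$ are small. Any reading with $L_y\ne0$ then ends the burst, so all readings are taken at $p_c$, and $p$ stays away from $0$. On the ramp $\dot p=\sqrt{gp\bar p}\,[1+O(\sqrt g)]$, and the rate \eqref{diss} equals $g[1+O(\sqrt g)]$. Hence
\[
\frac1\nu=\frac{\ell+O(\delta+\sqrt g)}{\sqrt g},\qquad
P=\nu I(p_c)-g[1+O(\sqrt g)].
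\]
Eliminating $g$ and $\nu$ from $R=\nu c(p_c)$ gives
\begin{equation}\label{Rdelta}
R=\Big(b+\frac a{I(p_c)}\Big)\Big(P+\frac{\ell^2P^2}{I_0^2}[1+O(\delta+P)]\Big).
\end{equation}
The choice $\delta=0$ proves the upper bound in Eq.~\eqref{lowgen}.

For the optimal cycles $g<P\to0$. To see that also $\delta\to0$, let $\iota$ be the mean information per reading. Equation~\eqref{diss} gives $P\le\nu\iota$, and so $R/P\ge b+a/\iota$. The upper bound just proved then forces $\iota\to I_0$. The function $I$ is symmetric and has $I''=-\sum_y[w(y|1)-w(y|0)]^2/\pi_y<0$, so $I_0-I(p_c)$ is at least a positive constant times $\delta^2$. The first reading of each burst is taken at $p_c$, so $I_0-\iota\ge[I_0-I(p_c)]/\langle N\rangle$. As $\langle N\rangle$ is bounded, $\delta\to0$.

Equation~\eqref{Rdelta} thus applies to the optimal cycles. Its right side exceeds the explicit part of Eq.~\eqref{lowgen} by at least $A_1\delta^2P-A_2(\delta P^2+P^3)$, with positive constants $A_1$ and $A_2$. The minimum of this over $\delta$ is $O(P^3)$, which proves the lower bound.

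We have now seen that the continuous function $p_c(g)$ tends to $1/2$ and to $0$ at the two ends of $(0,P_0)$. For the binary detector $n$ therefore takes every positive integer value.

\subsection{The cost of the fixed cycle}

Reference~\cite{sordal} charges its cycle the entropy $h(p_\tau)$, where $p_\tau$ is the final occupation of the raised island. The cost \eqref{cost} is not more lenient. Let $e_j$ indicate an error in reading $j$, and let $e_j'$ indicate that the raised island is occupied at the end of cycle $j$. The pairs $(e_j,e_j')$ are independent, and readings $j$ and $j+1$ differ exactly when $e_j'+e_{j+1}$ is odd. Given all pairs after the $j$th, which determine all later differences, this difference has entropy $h(p_\tau)$. By the chain rule, the record of the fixed cycle has entropy at least $h(p_\tau)$ per reading.

\end{document}
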